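\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\diam}{\operatorname{diam}}

\title{In-Range Farthest Point Queries with Near Neighbor Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An \emph{in-range farthest point} query on a set $P$ of $n$ points in $\mathbb{R}^d$ asks for the point of $P\cap B$ farthest from $q$, where the ball $B$ and the point $q$ form the query. Huang and Xu gave a bi-criteria scheme with distance error $1-\epsilon$, range fuzziness $1+\gamma$, size $\tilde O(dn^{1+\rho})$ and query time $\tilde O(dn^{\rho})$. Their exponent always exceeds $0.99$, and $1-\rho=O(\min\{\epsilon,\gamma\}^2)$. We improve it to
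\[
\rho=\max\Big\{\frac{1}{2(1+\gamma)^2-1},\ 2(1-\epsilon)^2-1\Big\}+o(1),
\]
which is about $1-4\min\{\epsilon,\gamma\}$ for small $\epsilon,\gamma$. This is one point of a trade-off that extends from near-linear space to $dn^{o(1)}$ query time. The bounds do not depend on the spread of $P$, and they also hold when the range is an intersection of several balls and complements of balls. We prove that the whole trade-off is optimal for a class of data-dependent search trees that contains our structure. We then show that it is not optimal for general data structures, since function inversion gives a smaller query exponent near linear space. Corresponding upper bounds follow for the minimum enclosing ball of $P\cap B$.
\end{abstract}

\section{Introduction}

A range-aggregate query asks for some function of the points of a fixed set $P\subset\mathbb{R}^d$ that fall in a query range. Most results on such queries assume that $d$ is constant. Huang and Xu \cite{HX} studied two aggregates for spherical ranges in high dimensions: the \emph{in-range farthest point} (IFP) from a query point, and the \emph{minimum enclosing ball} (MEB). For both they obtained size $\tilde O(dn^{1+\rho})$ and query time $\tilde O(dn^\rho)$, where $\rho<1$ depends on the accuracy $\epsilon$ and on the fuzziness $\gamma$ of the range. The saving over a linear scan is small: their parameters give $\rho>0.99$ for all $\epsilon,\gamma$, and $1-\rho=O(\min\{\epsilon,\gamma\}^2)$.\footnote{In \cite{HX}, $1-\rho=\ln(4/3)/(2a\ln2+\ln3)$ with $a\ge 36\ln 3/(\mathsf P_1-\mathsf P_2)^2$. Here $\mathsf P_1,\mathsf P_2$ are the collision probabilities of the hash family of \cite{DIIM} at two distances whose ratio is $1+O(\min\{\epsilon,\gamma\})$.}

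An IFP query contains both a near neighbor query and a farthest neighbor query. In this paper we show that it can be answered within the hashing trade-off of the harder of the two. Our method handles more general ranges at no extra cost, so we define these first. We write $\cB(o,r)$ for the closed ball with center $o$ and radius $r$.

\begin{definition}[$k$-ball range]
A $k$-ball range $\cR$ is given by centers $o_1,\dots,o_k$, positive radii $r_1,\dots,r_k$, and a partition of $\{1,\dots,k\}$ into sets $I\neq\emptyset$ and $J$. For $x\ge1$ let
\[
\cR(x)=\{p:\ \norm{p-o_j}\le x r_j \text{ for } j\in I,\quad \norm{p-o_j}\ge r_j/x \text{ for } j\in J\},
\]
and identify $\cR$ with $\cR(1)$. A single ball $B$ is the case $k=1$.
\end{definition}

\begin{definition}[Approximate IFP (AIFP)]
A point $p\in P\cap\cR(1+\gamma)$ is an $(\epsilon,\gamma)$-AIFP of $q$ in $\cR$ if $\norm{p-q}\ge(1-\epsilon)\norm{p'-q}$ for all $p'\in P\cap\cR$. If $P\cap\cR=\emptyset$, then NULL is also a valid answer.
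\end{definition}

\begin{definition}[Approximate MEB (AMEB)]
Let $Rad(P')$ be the radius of the MEB of $P'$. A ball is an $(\epsilon,\gamma)$-AMEB of $P$ in $B$ if, for some $P'$ with $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$, it contains $P'$ and has radius at most $(1+\epsilon)Rad(P')$. If $P\cap B=\emptyset$, then NULL is also a valid answer.
\end{definition}

For a single ball these notions are equivalent to those of \cite{HX}. Fix constants $0<\epsilon<1$ and $\gamma>0$, let $0<\delta<1$, and put
\begin{equation}\label{eq:alpha}
\alpha=\min\big\{1-(1+\gamma)^{-2},\ (1-\epsilon)^{-2}-1\big\}\in(0,1),\qquad
\rho(\sigma)=\big(\sqrt{1-\alpha^2}-\alpha\sqrt\sigma\big)^2 .
\end{equation}
Our main theorem is the following.

\begin{theorem}\label{thm:main}
Fix $\sigma\in[0,\alpha^{-2}-1]$. Every set $P$ of $n$ points in $\mathbb{R}^d$ has a data structure with size and pre-processing time $(d+n^{\sigma})n^{1+o(1)}\log(2/\delta)$ that does the following. Given a point $q$ and a $k$-ball range $\cR$ with $k\le\log^{1/3}n$, it finds an $(\epsilon,\gamma)$-AIFP of $q$ in $\cR$ in time $(d+n^{\rho(\sigma)})n^{o(1)}\log(2/\delta)$, with probability at least $1-\delta$.
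\end{theorem}

At the two ends we get near-linear space with query exponent $1-\alpha^2$, and space exponent $\alpha^{-2}$ with query exponent $0$. The balanced point, which is the regime of \cite{HX}, is
\[
\sigma=\rho(\sigma)=\frac{1-\alpha}{1+\alpha}=\max\Big\{\frac{1}{2(1+\gamma)^2-1},\ 2(1-\epsilon)^2-1\Big\}.
\]
This is below $0.705$ for $\epsilon=\gamma=0.1$, and it equals $1/7$ for $\epsilon=1/4$, $\gamma=1$. The ball difference queries of \cite{HX} are the case $|I|=|J|=1$, and their radii no longer have to be fixed in advance.

The curve $\rho(\sigma)$ is tight for \emph{tree schemes} (Definition~\ref{def:tree}). These are search trees whose shape and contents may depend arbitrarily on $P$, as long as the set of queries reaching each node has a short description.

\begin{theorem}\label{thm:lower}
Fix $\sigma\in[0,\alpha^{-2}-1]$. If there are tree schemes for $(\epsilon,\gamma)$-AIFP in a single ball with width $n^{o(1)}$, size $n^{1+\sigma+o(1)}$ and query time $n^{\rho+o(1)}$, then $\rho\ge\rho(\sigma)$. Such schemes exist for $\rho=\rho(\sigma)$.
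\end{theorem}

The restriction to tree schemes cannot be dropped. Let
\[
\chi=2-\sqrt{1+3\alpha^2},\qquad
\sigma_0=\frac{\alpha^2(1-\alpha^2)}{(3+\alpha^2-\chi)^2}.
\]
Since $(1-\alpha^2-\chi)(3+\alpha^2-\chi)=\alpha^2(1-\alpha^2)$, we have
\begin{equation}\label{eq:tangent}
\rho(\sigma)-\big(\chi-(3-\chi)\sigma\big)=(3+\alpha^2-\chi)\big(\sqrt\sigma-\sqrt{\sigma_0}\big)^2 .
\end{equation}

\begin{theorem}\label{thm:implicit}
For $0\le\sigma<\sigma_0$, Theorem~\ref{thm:main} holds with the query exponent $\rho(\sigma)$ replaced by the strictly smaller number $\chi-(3-\chi)\sigma$. The size bound is unchanged. Pre-processing takes $(d+n^{\sigma_0})n^{1+o(1)}\log(2/\delta)$ time and working memory.
\end{theorem}

\begin{theorem}\label{thm:meb}
For all fixed $\epsilon,\gamma>0$, the bounds of Theorems~\ref{thm:main} and~\ref{thm:implicit} hold for $(\epsilon,\gamma)$-AMEB queries, with $\alpha=\min\{1-(1+\gamma)^{-2},(1+\epsilon)^2-1\}$.
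\end{theorem}

{\em Note: As in \cite{HX}, the success probability refers to any query fixed independently of the random choices. The $o(1)$ terms depend only on $n,\epsilon,\gamma,\sigma$, and they tend to zero slowly. We do not determine the optimal exponent for unrestricted data structures, and we do not claim that Theorems~\ref{thm:implicit} and~\ref{thm:meb} are optimal.}

\medskip
\noindent\textbf{Our Method:} The scheme of \cite{HX} builds the conditions ``near the center of $B$'' and ``far from $q$'' into one hash function that ignores the data. We use a data-dependent tree in which a query enforces \emph{only one condition per node}. At each node, either a stored random sample already answers the query, or there is one condition that separates the desired point from almost all other points. The query finds this condition from a few distances. A new multi-scale construction then reduces general queries to such trees by sorting the points once.

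\medskip
\noindent\textbf{Related Work:} For range-aggregate queries in fixed dimension see, for example, \cite{AMP,Brass,BKS,NS}. In high dimensions we know of no improvement on \cite{HX} for IFP or MEB queries.

With $\alpha=1-c^{-2}$, the curve $\rho(\sigma)$ is the trade-off of Andoni, Laarhoven, Razenshteyn and Waingarten \cite{ALRW} for $c$-approximate near neighbor search. Two ingredients of our tree come from that line of work: the removal of dense clusters until the remainder looks random \cite{AR15}, and spherical filters with two thresholds \cite{BDGL,ALRW}. Our lower bound combines the hypercontractivity argument that \cite{ALRW} use for list-of-points structures with a bound on description length, as in \cite{AR16}.

Farthest neighbor search without a range is studied in \cite{GIV,Indyk,PSSS}. Recently Hajiaghayi and Monemizadeh \cite{HM} obtained both the curve $\rho(\sigma)$ and the line $\chi-(3-\chi)\sigma$, with $\alpha=c^2-1$, for dynamic $c$-approximate diameter. They also obtained query exponent $1-\alpha^2$ at near-linear space for farthest neighbor queries, even adaptive ones. The idea of replacing stored lists by function inversion \cite{Hellman,FN} is taken from McCauley \cite{McCauley} and from \cite{HM}. Theorem~\ref{thm:implicit} adapts it to our tree.

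Some queries with two distance conditions have been handled by data-independent hashing, namely annulus queries \cite{ACPS,PSSS} and intersections of two equal balls for approximation factors above $3/(2\sqrt2)$ \cite{KT}. Approximate counting in a single ball is treated in \cite{KP}.

\subsection{Overviews of the Main Ideas}

Suppose first that the points lie on a sphere with center $c$ and radius $R$ and form no dense cluster. Then for every point $y$, almost all of them have squared distance about $R^2+\norm{y-c}^2$ from $y$. So the query can compute the distances from a \emph{typical} point to $q$ and to the centers of its balls. Let $p^*$ be the true answer. There are three possibilities.
\begin{itemize}
\item Typical points lie outside $B(1+\gamma)$. Since $p^*\in B$, the vector $p^*-c$ has correlation at least about $1-(1+\gamma)^{-2}$ with the direction to the center of $B$.
\item Typical points lie in $B(1+\gamma)$ but are too close to $q$. Then $p^*-c$ has correlation at least about $(1-\epsilon)^{-2}-1$ with the direction away from $q$.
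\item Typical points are valid answers. Then a random sample is valid.
\end{itemize}
In the first two cases $p^*$ is correlated with a known direction, and one round of filters discards most other points. The query need not distinguish the last two cases: it takes the sample and also searches away from $q$. Hence it never has to guess the farthest distance.

For general inputs, each node first splits off its dense clusters, and the query enters all of them. A cluster has a smaller radius than its parent, so this is cheap provided that $p^*$ sees other points at only a few distance scales. We call such queries \emph{constrained} and solve them in Section~\ref{sec:con}. Section~\ref{sec:multi} shows that every query becomes constrained after $p^*$ is replaced by a suitable nearby point. Section~\ref{sec:gen} assembles the data structure, and Sections~\ref{sec:lower} and~\ref{sec:meb} treat the lower bound and MEB queries.

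\section{Constrained AIFP Query}\label{sec:con}

We use a real RAM that can draw uniform and Gaussian samples and that has the usual operations for quadtrees \cite{HP}: floor, logarithm, and the most significant bit in which two numbers differ. Points carry indices and may coincide. We assume that $n$ exceeds a constant depending on $\epsilon,\gamma,\sigma$, since smaller inputs can be handled by brute force. With $\log=\log_2$, set
\[
\eta=\log^{-1/100}n,\quad \psi=1+\eta,\quad \theta=\eta^2/4,\quad \beta=\alpha-\sqrt\eta,\quad
M=2^{\lceil\sqrt{\log n}\rceil},\quad H=\lceil\log^{2/5}n\rceil .
\]
Note that $M^{O(H)}=n^{o(1)}$ and $\log^{O(1)}n=M^{o(1)}$. In this section and the next, the dimension is $d=\lceil\log^2n\rceil$.

\begin{definition}[Constrained query]\label{def:con}
A query $(\cR,q)$ is \emph{$D$-constrained} on a set $S_0$ if there are a \emph{witness} $p^*\in S_0$, a number $\mu\ge0$ and at most $k+2$ positive numbers, called \emph{scales}, such that:
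\begin{enumerate}
\item[(C1)] every $p\in S_0$ with $\norm{p-p^*}\le\mu$ lies in $\cR$ and has $\norm{p-q}\ge D$;
\item[(C2)] if $p^*\in S\subseteq S_0$ and $\diam S>\mu$, then $\diam S$ is within a factor $\log^3n$ of a scale.
\end{enumerate}
A point $p$ is \emph{good} if $p\in\cR((1+\gamma)\psi^{-10})$ and $\norm{p-q}\ge(1-\epsilon)\psi^{10}D$.
\end{definition}

Since $n$ is large, the points in (C1) are good. This section proves the following lemma.

\begin{lemma}\label{lm:con}
Let $1\le|S_0|\le n$. There is a randomized data structure that, given only $(\cR,q)$, collects a list of points of $S_0$. If the query is $D$-constrained on $S_0$, the list contains a good point with probability $1-o(1)$. For every query, constrained or not, the expected costs can be chosen as follows.
\begin{enumerate}
\item[(a)] For $0\le\sigma\le\alpha^{-2}-1$: size and pre-processing time $|S_0|^{1+\sigma}n^{o(1)}$, and query time $n^{\rho(\sigma)+o(1)}$.
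\item[(b)] For $0\le\sigma<\sigma_0$: size $|S_0|^{1+\sigma}n^{o(1)}$, pre-processing time $|S_0|^{1+\sigma_0}n^{o(1)}$, and query time $n^{\chi-(3-\chi)\sigma+o(1)}$.
\end{enumerate}
\end{lemma}

\subsection{The Search Tree}

Let $F(x)$ be the probability that a standard Gaussian is at least $x$. Define
\[
t=\sqrt{2\ln M},\qquad t'=\big(\beta+\sqrt{(1-\beta^2)\sigma}\big)t,\qquad
T=\Big\lceil\frac{\ln n}{F(t)F(t\sqrt\sigma)}\Big\rceil,\qquad \Gamma=TF(t).
\]
The following standard estimates are proved in the appendix.

\begin{lemma}\label{lm:filter}
We have $T=M^{1+\sigma+o(1)}$, $\ln n\le\Gamma=M^{\sigma+o(1)}$ and $Te^{-t'^2/2}=M^{\rho(\sigma)+o(1)}$. Let $x,u$ be unit vectors, let $g$ be a standard Gaussian vector, and let $\pi=\Pr[\ip gx\ge t\text{ and }\ip gu\ge t']$.
\begin{enumerate}
\item If $\ip xu\ge\beta$, then $\pi\ge(\ln n)/T$.
\item If $\ip xu\le\eta$, then $\pi\le M^{-1+o(1)}e^{-t'^2/2}$.
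\end{enumerate}
\end{lemma}

Algorithm~\ref{alg:build} builds the tree. Each node has a \emph{height} $h$, which bounds its number of points, and a \emph{budget} $b$, which bounds the number of further clustering steps. The root is Build$(S_0,0,\infty,h_0,H)$ with $h_0=\lceil\log_M|S_0|\rceil$. Thus $h_0\le\lceil\sqrt{\log n}\rceil$ and $M^{h_0}\le M|S_0|$. Every call uses fresh randomness.

\begin{algorithm}[ht]
\caption{Build$(S,c,R,h,b)$}\label{alg:build}
\textbf{Input:} A set $S\subseteq\cB(c,R)$ with $1\le|S|\le M^h$, and an integer $b\ge0$.\\
\textbf{Output:} A tree node.
\begin{enumerate}
\item Let $x$ be the first point of $S$ and $R'=\max_{p\in S}\norm{p-x}$. If $R'<R$, replace $(c,R)$ by $(x,R')$.
\item If $R=0$ or $b=0$, return a \emph{leaf} that stores $x$.
\item Draw $m=M^4$ independent uniform pivots $z_1,\dots,z_m\in S$. Let $c_0=c$, $c_i=c+\theta(z_i-c)$ and $R^-=\sqrt{1-\theta^2}\,R$. Put each $p\in S$ into $S^{(i)}$ for the least $i\ge0$ with $\norm{p-c_i}\le R^-$. If there is no such $i$, put $p$ into $U$, and write $\hat p=(p-c)/\norm{p-c}$.
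\item For each nonempty $S^{(i)}$, create the \emph{cluster child} Build$(S^{(i)},c_i,R^-,h,b-1)$.
\item If $U\ne\emptyset$, store a uniformly random point of $U$, called the \emph{sample}.
\item If $0<|U|\le M^{h-1}$, create one \emph{lower child} Build$(U,c,R,h-1,b)$.
\item If $|U|>M^{h-1}$, draw standard Gaussian vectors $g_1,\dots,g_T$ (the \emph{filters}), and let $U_i=\{p\in U:\ip{g_i}{\hat p}\ge t\}$. Cut each $U_i$, in index order, into $\lceil|U_i|/M^{h-1}\rceil$ pieces of at most $M^{h-1}$ points. For each piece $U'$, create a \emph{lower child} Build$(U',c,R,h-1,b)$ attached to $g_i$.
\end{enumerate}
\end{algorithm}

From now on, $c$ and $R$ denote the values after Step 1. They satisfy
\begin{equation}\label{eq:diam}
R\le\diam S\le2R .
\end{equation}
In particular, every node of height $0$ is a leaf. The radius $R$ never increases along a path, and it drops by a factor of at least $e^{\theta^2/2}$ when we move to a cluster child. A node keeps its centers, radius, filters, stored point and child pointers, together with the first index of each piece. It does not keep $S$. So a node occupies $M^{O(1)}$ words, and its own construction takes $|S|M^{O(1)}$ time.

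For a point $y$ and an internal node, let $\tau(y)=R^2+\norm{y-c}^2$. Let $u(y)$ be the unit vector in the direction of $y-c$, or a fixed unit vector if $y=c$. Algorithm~\ref{alg:search} answers a query and spends $M^{O(1)}$ time per visited node.

\begin{algorithm}[ht]
\caption{Search$(v;\cR,q)$}\label{alg:search}
\textbf{Input:} A node $v$ and a query $(\cR,q)$.\\
\textbf{Output:} A list of collected points.
\begin{enumerate}
\item Collect the point stored at $v$, if any. If $v$ is a leaf, return.
\item Search all cluster children, and the lower child from Step 6 of Build if it exists.
\item Choose a direction $u$ by the first rule that applies, using the least suitable $j$:
\begin{enumerate}
\item[(i)] if some $j\in I$ has $r_j^2\le(1-\beta-\eta)\tau(o_j)$, let $u=u(o_j)$;
\item[(ii)] if some $j\in J$ has $r_j^2\ge(1+\beta)\tau(o_j)$, let $u=-u(o_j)$;
\item[(iii)] otherwise let $u=-u(q)$.
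\end{enumerate}
\item For each filter $g_i$ of $v$ with $\ip{g_i}{u}\ge t'$, search all children attached to $g_i$.
\end{enumerate}
\end{algorithm}

\subsection{The Analysis of the Search Tree}

We first show that few points of $U$ are correlated with any given direction.

\begin{lemma}\label{lm:few}
Fix the input of an internal node and a unit vector $u$. The expected number of points $p\in U$ with $|\ip{\hat p}{u}|>\eta$ is at most $3M^{h-3}/\theta$.
\end{lemma}

\begin{proof}
Let $x_p=(p-c)/R$ for $p\in S$, so $\norm{x_p}\le1$. Call $p$ \emph{dense} if more than $M^{h-3}$ points $z\in S$ satisfy $\ip{x_p}{x_z}\ge\theta$. If such a $z$ is a pivot, then $\norm{x_p-\theta x_z}^2\le1-\theta^2$, and so $p\notin U$. Hence a dense point lies in $U$ with probability at most $(1-M^{-3})^m\le e^{-M}$.

A point $p\in U$ has $\norm{x_p}>\sqrt{1-\theta^2}$, so $\ip{\hat p}{u}>\eta$ implies $\ip{x_p}{u}\ge\sqrt{2\theta}$. Let $X$ be the set of non-dense points of $S$ that satisfy the latter inequality. Then
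\[
2\theta|X|^2\le\Big\lVert\sum_{p\in X}x_p\Big\rVert^2\le|X|\big(M^{h-3}+\theta|X|\big),
\]
so $|X|\le M^{h-3}/\theta$. The same holds for $-u$. The expectation is therefore at most $2M^{h-3}/\theta+M^he^{-M}\le3M^{h-3}/\theta$.
\end{proof}

Call $p\in U$ \emph{typical} if $|\ip{\hat p}{u(y)}|\le\eta$ for all $y\in\{q,o_1,\dots,o_k\}$. The next lemma explains why one condition per node is enough.

\begin{lemma}\label{lm:key}
Suppose that $p^*\in U\cap\cR$ and $\norm{p^*-q}\ge D$, and let $u$ be the direction chosen by Search. Then $\ip{\hat p^*}{u}\ge\beta$, or every typical point is good.
\end{lemma}

\begin{proof}
For $p\in U$ and any $y$, expanding the square gives
\begin{equation}\label{eq:dist}
\frac{\norm{p-y}^2}{\tau(y)}=1-\kappa\ip{\hat p}{u(y)}-\zeta,
\end{equation}
where $\kappa=2\norm{p-c}\norm{y-c}/\tau(y)\in[0,1]$ and $\zeta=(R^2-\norm{p-c}^2)/\tau(y)\in[0,\eta]$. Consequently,
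\begin{align*}
\norm{p^*-y}^2\le(1-\beta-\eta)\tau(y)&\ \text{ implies }\ \ip{\hat p^*}{u(y)}\ge\beta,\\
\norm{p^*-y}^2\ge(1+\beta)\tau(y)&\ \text{ implies }\ \ip{\hat p^*}{-u(y)}\ge\beta.
\end{align*}
Since $p^*\in\cR$, we get $\ip{\hat p^*}{u}\ge\beta$ under rule (i) or (ii). We also get it under rule (iii) if $D^2\ge(1+\beta)\tau(q)$.

In the remaining case, neither (i) nor (ii) applies and $D^2<(1+\beta)\tau(q)$. For a typical $p$ and $y\in\{q,o_1,\dots,o_k\}$, the ratio in \eqref{eq:dist} lies in $[1-2\eta,1+\eta]$. Thus
\[
\norm{p-o_j}^2\le\frac{1+\eta}{1-\beta-\eta}\,r_j^2\ \ (j\in I),\quad
\norm{p-o_j}^2\ge\frac{1-2\eta}{1+\beta}\,r_j^2\ \ (j\in J),\quad
\norm{p-q}^2\ge\frac{1-2\eta}{1+\beta}\,D^2 .
\]
Because $\beta=\alpha-\sqrt\eta$ and $\eta\to0$, for large $n$ we have
\[
\frac{1+\eta}{1-\beta-\eta}\le\frac{\psi^{-20}}{1-\alpha},\qquad \frac{1+\beta}{1-2\eta}\le\psi^{-20}(1+\alpha).
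\]
By \eqref{eq:alpha}, $1+\alpha\le(1-\alpha)^{-1}\le(1+\gamma)^2$ and $1+\alpha\le(1-\epsilon)^{-2}$. So $p$ is good.
\end{proof}

\begin{lemma}\label{lm:correct}
If the query is $D$-constrained on $S_0$, then Search collects a good point with probability $1-o(1)$.
\end{lemma}

\begin{proof}
We walk from the root through visited nodes that contain $p^*$, and reveal the random choices of each node on arrival. If $p^*$ belongs to a cluster child, or to the lower child of Step 6, we move there. Otherwise $p^*\in U$ and $|U|>M^{h-1}$, and there are two cases.

\textbf{Case 1:} $\ip{\hat p^*}{u}\ge\beta$. By Lemma~\ref{lm:filter}, with probability at least $1-1/n$ some $i$ has both $p^*\in U_i$ and $\ip{g_i}{u}\ge t'$. We move to the piece of $U_i$ that contains $p^*$.

\textbf{Case 2:} $\ip{\hat p^*}{u}<\beta$. We stop. By Lemma~\ref{lm:key}, the sample is good if it is typical. The vectors $u(y)$ do not depend on the pivots of this node. So by Lemma~\ref{lm:few}, the probability that $|U|>M^{h-1}$ and the sample is not typical is at most $3(k+1)/(\theta M^2)\le1/M$.

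The walk has at most $H+h_0$ steps. With probability $1-o(1)$, it therefore meets a good sample or reaches a leaf. It remains to show that such a leaf stores a point within distance $\mu$ of $p^*$, which is good by (C1).

This is clear if the leaf has $R=0$. Otherwise $b=0$, and the walk has made $H$ moves to cluster children. By (C2) and \eqref{eq:diam}, a node on the walk with $\diam S>\mu$ has its radius in one of $k+2$ fixed intervals, each with endpoint ratio $2\log^6n$. The number of moves from such nodes to cluster children is at most
\[
(k+2)\big(1+2\theta^{-2}\ln(2\log^6n)\big)=O\big(\log^{1/3+1/25}n\cdot\log\log n\big)<H .
\]
So some node on the walk has $\diam S\le\mu$. Its set contains $p^*$ and the point stored in the leaf.
\end{proof}

For $0\le L\le h_0$, the \emph{$L$-truncated tree} is obtained by stopping the construction on reaching height $h_0-L$. For $L=h_0$ this is the whole tree.

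\begin{lemma}\label{lm:cost}
In expectation, the $L$-truncated tree has at most $M^{L(1+\sigma)}n^{o(1)}$ nodes, a given point belongs to at most $M^{L\sigma}n^{o(1)}$ of them, and a given query visits at most $M^{L\rho(\sigma)}n^{o(1)}$ of them.
\end{lemma}

\begin{proof}
Fix the input of an internal node. It has at most $m+1$ cluster children. Its expected number of lower children is at most $T+M\Gamma=M^{1+\sigma+o(1)}$.

Now fix a query. The direction $u$ does not depend on the pivots or filters of the node. Step 6 of Build contributes at most one visited lower child, and Step 7 contributes at most
\[
\sum_{i=1}^T\mathbf 1[\ip{g_i}{u}\ge t']\big(1+|U_i|/M^{h-1}\big).
\]
By Lemma~\ref{lm:few}, at most $M^{h-1}$ points of $U$ have $\ip{\hat p}{u}>\eta$ in expectation. To the other points, of which there are at most $M^h$, we apply Lemma~\ref{lm:filter}(2). The expected number of visited lower children is thus at most
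\[
1+2TF(t')+T\cdot M\cdot M^{-1+o(1)}e^{-t'^2/2}\le M^{\rho(\sigma)+o(1)} .
\]

Let $A\ge1$ be either of these two bounds on lower children. Let $V(\ell,b)$ be the largest expected number of nodes (respectively, visited nodes) in a subtree with $\ell$ heights and budget $b$ remaining. Then $V(0,b)=V(\ell,0)=1$ and
\[
V(\ell,b)\le1+(m+1)V(\ell,b-1)+A\,V(\ell-1,b).
\]
By induction $V(\ell,b)\le(3m+3)^b(3A)^\ell$. Since $(3m+3)^H=n^{o(1)}$ and $(M^{o(1)})^{h_0}=n^{o(1)}$, the first and third claims follow.

Finally, a point enters either one cluster child or at most $\Gamma$ lower children in expectation. By induction it belongs to at most $(L+H+1)\Gamma^L$ nodes in expectation.
\end{proof}

Taking $L=h_0$ in Lemma~\ref{lm:cost} and using Lemma~\ref{lm:correct} proves Lemma~\ref{lm:con}(a).

\subsection{Saving Space by Function Inversion}

For part (b) we store only the top of the tree and recover the points of a bottom node when the query reaches it. The tool is a variant of the scheme of Hellman \cite{Hellman} and Fiat and Naor \cite{FN}. A full proof is in the appendix.

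\begin{lemma}\label{lm:invert}
Let $N$ be prime, and let $f:\mathbb Z_N\to\{1,\dots,Y\}$ take each value at most $s$ times. Count an evaluation of $f$ as one step. In $O((N+Y)\log N)$ steps we can build a randomized structure of $O(Y+N/s)$ words that, given $y$, lists a subset of $f^{-1}(y)$ in $O(s^3\log N)$ expected steps. Each fixed element of $f^{-1}(y)$ is listed with probability at least $3/4$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lm:con}(b)]
Let $\lambda=(1+\sigma)/(1+\sigma_0)$, $L=\lfloor\lambda h_0\rfloor$ and $s=M^{h_0-L}$. Build the $L$-truncated tree with $\sigma_0$ in place of $\sigma$, and call its nodes of height $h_0-L$ \emph{terminal}. By Lemma~\ref{lm:cost}, the expected size is at most $M^{L(1+\sigma_0)}n^{o(1)}\le|S_0|^{1+\sigma}n^{o(1)}$, and the expected construction time is at most $|S_0|^{1+\sigma_0}n^{o(1)}$.

Let $G=\lceil6\Gamma\rceil$. For $p\in S_0$ and $(i_1,\dots,i_L)\in\{1,\dots,G\}^L$, define $f(p,i_1,\dots,i_L)$ by routing $p$ from the root. If $p$ belongs to a cluster child, it moves there. Otherwise it makes its $\ell$-th move to a lower child, for some $\ell$.
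\begin{itemize}
\item At a node without filters, it moves to the only lower child, provided that $i_\ell=1$.
\item At a node with filters, it takes the $i_\ell$-th set $U_i$ that contains it, and moves to its own piece of that set.
\end{itemize}
The value of $f$ is the terminal node reached. It is undefined if a move is impossible or the route ends earlier at a leaf. The stored centers, filters and first indices of pieces suffice to evaluate $f$ in $n^{o(1)}$ time. A terminal node has at most $s$ points, and the node and the point together determine $(i_1,\dots,i_L)$. So each value is taken at most $s$ times.

Choose a prime $N$ between $|S_0|G^L$ and $2|S_0|G^L$, and identify the domain with an initial segment of $\mathbb Z_N$. Send each $x\in\mathbb Z_N$ at which $f$ is undefined to a dummy value numbered $\lfloor x/s\rfloor$. Now build $\lceil\log n\rceil$ independent copies of the structure of Lemma~\ref{lm:invert}. We have
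\[
N/s\le2(MG)^L\le|S_0|^{1+\sigma}n^{o(1)},\qquad N\le|S_0|^{1+\sigma_0}n^{o(1)},
\]
so the bounds on size and pre-processing time hold.

A query runs Search. At each visited terminal node, it inverts $f$ with all copies and collects the points listed. The expected time is at most $M^{L\rho(\sigma_0)}s^3n^{o(1)}$. By \eqref{eq:tangent}, $3-\rho(\sigma_0)=(3-\chi)(1+\sigma_0)$, so the query exponent is at most
\[
\lambda\rho(\sigma_0)+3(1-\lambda)=3-(3-\chi)(1+\sigma)=\chi-(3-\chi)\sigma .
\]

For correctness, follow the walk of Lemma~\ref{lm:correct} until it ends or reaches a terminal node. At a node with filters and with $p^*\in U$, the number of sets $U_i$ containing $p^*$ is binomial with mean $\Gamma\ge\ln n$. By the Chernoff bound it exceeds $G$ with probability at most $2^{-6\Gamma}\le1/n$. So, except with probability $o(1)$, a terminal node reached by the walk is a value $f(p^*,i_1,\dots,i_L)$. In that case $p^*$ is collected with probability at least $1-1/n$.
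\end{proof}

\section{Multi-scale Construction}\label{sec:multi}

The radii of a query and its farthest distance can have very different magnitudes, and $P$ can have points at arbitrarily many scales. We reduce such a query to constrained ones in two steps. Throughout this section, $\cB(o,r)$ is a smallest ball of $\cR$ among those indexed by $I$.

\subsection{A Witness with Few Scales}

The true answer may be unsuitable as a witness. However, a point close to it is almost as good, unless their distance is comparable to one of the distances that matter to the query. We move as far as this allows.

\begin{lemma}\label{lm:witness}
Let $p_0\in P\cap\cR$ and $D\le\norm{p_0-q}$. There is a point $p^*\in P\cap\cB(o,2r)$ such that $(\cR(\psi^3),q)$ is $\psi^{-3}D$-constrained on every $S_0\subseteq P$ with $p^*\in S_0$ and $\diam S_0\le r\log^3n$.
\end{lemma}

\begin{proof}
Let $Z=\{q\}\cup\{o_j:j\in J\}$, and write $\ell(y)=\norm{p_0-y}$ for $y\in Z$. Call a number $x\in[0,\eta r]$ \emph{free} if, for every $y\in Z$, either $x\le\eta\ell(y)$ or $x\ge\ell(y)/\eta$. Zero is free. Among the points of $P$ whose distance from $p_0$ is free, let $p^*$ be a farthest one. Put $\Delta=\norm{p^*-p_0}$ and $\mu=\eta\Delta$. Clearly $p^*\in\cB(o,2r)$.

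For (C1), let $\norm{p-p^*}\le\mu$. Then $\norm{p-p_0}\le2\Delta\le2\eta r$, so $\norm{p-o_j}\le(1+2\eta)r_j$ for $j\in I$. Now let $y\in Z$. If $\Delta\le\eta\ell(y)$, then $\norm{p-y}\ge(1-2\eta)\ell(y)$. If $\Delta\ge\ell(y)/\eta$, then $\norm{p-y}\ge(1-\eta)\Delta-\ell(y)\ge\ell(y)$. Since $1+2\eta\le\psi^3$ and $1-2\eta\ge\psi^{-3}$, (C1) follows.

For (C2), take as scales the positive numbers among $r$, $\Delta$ and $\ell(y)$ for $y\in Z$. There are at most $k+2$ of them. Let $p^*\in S\subseteq S_0$ and $w=\diam S>\mu$. If $w\le8\Delta$, then $w\in(\eta\Delta,8\Delta]$. Otherwise choose $p\in S$ with $\norm{p-p^*}\ge w/2$, and let $x=\norm{p-p_0}$. Then $3w/8\le x\le9w/8$ and $x>\Delta$, so $x$ is not free. Either $x>\eta r$, which gives $8\eta r/9<w\le r\log^3n$, or $\eta\ell(y)<x<\ell(y)/\eta$ for some $y\in Z$. In every case $w$ is within a factor $\log^3n$ of a scale.
\end{proof}

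\subsection{Blocks of a Shifted Quadtree Order}

It remains to find a set $S_0$ of small diameter that contains the witness. We use the standard ordering of points along a shifted quadtree \cite{Chan,HP}.

\begin{lemma}\label{lm:blocks}
In $n\log^{O(1)}n$ time we can construct $O(\log n)$ random partitions of $P$, whose parts we call \emph{blocks}, with the following property. Given $o$ and $r$, we can select in $\log^{O(1)}n$ time $O(\log n)$ blocks, each of diameter at most $r\log^3n$. Any fixed point of $P\cap\cB(o,2r)$ lies in a selected block with probability at least $9/10$.
\end{lemma}

\begin{proof}
Translate the first point of $P$ to $0$. Let $W$ be the least power of two with $P\subset(-W,W)^d$, or $W=1$ if all points coincide. Shift all points and queries by a uniform vector in $[W,3W)^d$, so that $P\subset[0,4W)^d$. Sort $P$ in the depth-first order of the quadtree of this cube. A comparison takes $O(d)$ time, and each dyadic cell is an interval of the order. Build a balanced binary tree over the sorted list, and let the blocks be the point sets of its nodes.

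Given $o$ and $r$, let $\Lambda$ be the power of two in $[20\sqrt d\,r,40\sqrt d\,r)$. If $\Lambda\ge4W$, select the root block. Otherwise let $C$ be the dyadic cell of side $\Lambda$ that contains $o$, and descend the binary tree. Select a block if its first and last points lie in $C$. Discard it if both precede $C$, if both follow $C$, or if $C$ is outside the cube. In the remaining case, recurse on its two halves. This visits $O(\log n)$ nodes and partitions $P\cap C$.

Selected blocks have diameter at most $\sqrt d\,\Lambda\le40dr\le r\log^3n$. When $\Lambda\le2W$, the shift is uniform modulo $\Lambda$. A point $p\in\cB(o,2r)$ then lies outside $C$ with probability at most $\norm{p-o}_1/\Lambda\le2\sqrt d\,r/\Lambda\le1/10$.
\end{proof}

\section{General AIFP Query}\label{sec:gen}

Now let $d$ be arbitrary. One \emph{copy} of the data structure is built as follows. Apply a random Gaussian projection to $\lceil\log^2n\rceil$ dimensions, and form the blocks of Lemma~\ref{lm:blocks} on the projected points. Then build the structure of Lemma~\ref{lm:con} on each block, using part (a) for Theorem~\ref{thm:main} and part (b) for Theorem~\ref{thm:implicit}. Below, a prime denotes projection, and $\cR'$ has the projected centers and the original radii.

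\begin{algorithm}[ht]
\caption{Query-AIFP$(\cR,q)$, for one copy}\label{alg:query}
\textbf{Input:} A $k$-ball range $\cR$ and a point $q$.\\
\textbf{Output:} A point of $P\cap\cR(1+\gamma)$, or NULL.
\begin{enumerate}
\item Select blocks by Lemma~\ref{lm:blocks}, using the smallest ball of $\cR'(\psi)$ indexed by $I$.
\item Ask the query $(\cR'(\psi^4),q')$ on each selected block.
\item Among the collected points in $\cR'((1+\gamma)/\psi)$, let $p'$ be the farthest from $q'$.
\item If $p'$ exists and its original $p$ lies in $\cR(1+\gamma)$, return $p$. Otherwise return NULL.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:implicit}]
If $P\cap\cR=\emptyset$, every possible output is valid. Otherwise let $p_0$ be a farthest point from $q$ in $P\cap\cR$, at distance $D_0$. By the Johnson--Lindenstrauss lemma \cite{JL}, the projection changes a given distance by more than a factor $\psi$ with probability $\exp(-\Omega(\eta^2\log^2n))$. So with probability $1-o(1)$, all distances within $P\cup\{q,o_1,\dots,o_k\}$ are preserved up to a factor $\psi$. Fix such a projection.

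Then $p_0'\in\cR'(\psi)$ and $\norm{p_0'-q'}\ge D_0/\psi$. Lemma~\ref{lm:witness}, applied to $\cR'(\psi)$, gives a witness that does not depend on the random shift. With probability at least $9/10$ it lies in a selected block, and $(\cR'(\psi^4),q')$ is $\psi^{-4}D_0$-constrained on that block. By Lemma~\ref{lm:con}, with probability $1-o(1)$ we then collect a point of $\cR'((1+\gamma)\psi^{-6})$ at distance at least $(1-\epsilon)\psi^6D_0$ from $q'$. The point chosen in Step 3 is at least as far. Its original $p$ therefore lies in $\cR(1+\gamma)$ and satisfies
\begin{equation}\label{eq:slack}
\norm{p-q}\ge(1-\epsilon)\psi D_0 .
\end{equation}
So one copy succeeds with probability $9/10-o(1)$.

\textbf{Pre-processing Time and Space.} Storing and projecting the points costs $dn^{1+o(1)}$. The blocks form $O(\log n)$ partitions of $P$, so $\sum_{S_0}|S_0|^{1+\sigma}=O(n^{1+\sigma}\log n)$, and likewise for $\sigma_0$. Lemma~\ref{lm:con} gives the claimed bounds in expectation.

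\textbf{Query Time.} Projecting the query and Step 4 take $dn^{o(1)}$ time. The rest consists of $O(\log n)$ calls to Lemma~\ref{lm:con}, which again gives the claimed bound in expectation.

Abandon a copy if its size or construction time exceeds $20$ times the bound on its expectation, and abandon a query likewise. By Markov's inequality, a copy still succeeds with probability at least $3/4-o(1)>1/2$. Use $\lceil\log(2/\delta)\rceil$ independent copies, and return the output farthest from $q$ (NULL if there is none). The answer satisfies \eqref{eq:slack} with probability at least $1-\delta$.
\end{proof}

\section{A Matching Lower Bound for Tree Schemes}\label{sec:lower}

In this section $k=1$, $d=\lceil\log^2n\rceil$, and the inputs are lists of $n$ points of $\{-1,1\}^d$. Restricting the inputs only strengthens the lower bound.

\begin{definition}[Tree scheme]\label{def:tree}
A \emph{tree scheme of width $w$} draws a random seed, which determines a family $\mathcal F$ of at most $2^w$ sets of queries. From the seed and $P$ it then produces, in an arbitrary way, a rooted tree. Each node $v$ has at most $w$ children, stores at most $w$ points of $P$, and has a set $Q_v\in\mathcal F$ of queries that \emph{visit} it. Every query visits the root, and $Q_v\subseteq Q_{v'}$ whenever $v$ is a child of $v'$.

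For every $P$ and every query whose range meets $P$, some visited node must store a valid answer with probability at least $1/2$. The \emph{size} is the expected number of nodes and the \emph{query time} is the expected number of visited nodes, both for the worst input and query.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
\textbf{Existence.} Take one copy of the structure of Theorem~\ref{thm:main}, without the cut-offs. Its tree is the binary tree of blocks, with the search tree of each block attached as an extra child. The seed contains the projection, the shift divided by $W$, and the random choices for every possible position of a node. Degrees are $M^{O(1)}$ and the depth is $O(\log n)$. Given the seed, $Q_v$ is determined by the position of $v$, including the type of each step to it, and by the following $O(\log n)$ input points:
\begin{itemize}
\item two points that fix the translation and $W$;
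\item the first and last points of the blocks on the path;
\item at most three points for each search-tree node on the path, namely the pivot defining it and the two points defining $R'$ in Step 1 of Build.
\end{itemize}
This description has $\log^{O(1)}n$ bits, so the width is $n^{o(1)}$.

\textbf{A hard distribution.} Suppose that $\rho<\rho(\sigma)$. After slightly increasing $\sigma$, we may assume that $\sigma>0$ and that for some $a\in(\alpha,1)$,
\begin{equation}\label{eq:contra}
\sqrt\rho+a\sqrt\sigma<\sqrt{1-a^2}.
\end{equation}
We may also assume that $w\ge\log n$ is an integer. Draw $p_1,\dots,p_n$ independently and uniformly from the cube, and draw a uniform index $i$. Obtain $y$ from $p_i$ by flipping each coordinate independently with probability $(1-a)/2$. Fix a small constant $\zeta>0$. By Hoeffding's inequality, with probability $1-o(1)$ we have $\ip{y}{p_i}\ge(a-\zeta)d$ and $|\ip y{p_j}|\le\zeta d$ for all $j\ne i$. We turn $y$ into a query as follows.
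\begin{itemize}
\item If $\alpha=1-(1+\gamma)^{-2}$, let $B=\cB(y,\sqrt{2d(1-a+\zeta)})$ and $q=y$. Then $p_i\in B$. No other point is in $B(1+\gamma)$, because $(1-\zeta)(1-\alpha)>1-a+\zeta$.
\item Otherwise $\alpha=(1-\epsilon)^{-2}-1$. Let $B=\cB(0,\sqrt d)$ and $q=-y$. Every other point is at distance less than $(1-\epsilon)\norm{p_i-q}$ from $q$, because $(1+\zeta)(1+\alpha)<1+a-\zeta$.
\end{itemize}
So with probability $1-o(1)$, the only valid answer is $p_i$. We regard each $Q\in\mathcal F$ as a set of vectors $y$, and write $\mu(Q)$ for its uniform measure.

\textbf{Heavy points.} Let $f_Q(p)=\Pr[y\in Q\mid p_i=p]$. Fix $x>0$ and put $\nu=1+a^2x$. The hypercontractive inequality on the cube \cite[Chapters 9--10]{OD} gives $\norm{f_Q}_{1+x}\le\norm{\mathbf 1_Q}_\nu=\mu(Q)^{1/\nu}$, with norms taken under the uniform measure. Call $p$ \emph{heavy} for $Q$ if
\[
f_Q(p)>n^{1/(1+x)}\mu(Q)^{1/\nu}.
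\]
By Markov's inequality, a uniform point is heavy for $Q$ with probability at most $1/n$. So the probability that some $Q\in\mathcal F$ has $2w$ or more heavy input points is at most $2^w/(2w)!=o(1)$. Fix a seed and an input for which this does not happen.

For a node $v$, let $C_v$ be the set of input points that are not heavy for $Q_v$, but are stored at $v$ or are heavy for the set of some child of $v$. Then $|C_v|\le w+2w^2\le3w^2$. No point is heavy for the root. Suppose that $p_i$ is stored at a visited node, and let $v$ be the last node on the path to it for which $p_i$ is not heavy. Then $v$ is visited and $p_i\in C_v$. Hence the probability, over $i$ and $y$, that $p_i$ is stored at a visited node is at most
\[
\frac1n\sum_v\sum_{p\in C_v}f_{Q_v}(p)\le3w^2n^{-x/(1+x)}\sum_v\mu(Q_v)^{1/\nu}\le3w^2n^{-x/(1+x)}\,\mathsf S^{1-1/\nu}\,\mathsf V^{1/\nu}.
\]
Here $\mathsf S$ is the number of nodes, $\mathsf V=\sum_v\mu(Q_v)$, and the last step is H\"older's inequality.

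\textbf{Conclusion.} The quantity $\mathsf V$ is the average number of nodes visited by a uniform $y$ independent of $P$. Thus $\E\mathsf V\le n^{\rho+o(1)}$, and also $\E\mathsf S\le n^{1+\sigma+o(1)}$. Take expectations and apply H\"older's inequality again. Since the scheme succeeds with probability at least $1/2$, comparing exponents gives
\[
\frac{x}{1+x}\le\frac{(1+\sigma)a^2x+\rho}{1+a^2x},\qquad\text{that is,}\qquad
\rho\ge\frac{(1-a^2)x}{1+x}-a^2\sigma x .
\]
Choose $1+x=\sqrt{1-a^2}/(a\sqrt\sigma)$, which exceeds $1$ by \eqref{eq:contra}. This yields $\rho\ge(\sqrt{1-a^2}-a\sqrt\sigma)^2$, contradicting \eqref{eq:contra}.
\end{proof}

\section{MEB Range Aggregate Query}\label{sec:meb}

As in \cite{HX}, we grow a coreset by farthest point queries, following B\u adoiu and Clarkson \cite{BC}. We use the Frank--Wolfe form of their iteration \cite{Yildirim}, so that almost all of the allowed error goes to the AIFP queries. A second ball in the range keeps the number of rounds small.

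Use AIFP structures with $1-1/(1+\epsilon)$ in place of $\epsilon$. This gives the value of $\alpha$ in Theorem~\ref{thm:meb}. By \eqref{eq:slack}, a successful query $(\cR,z)$ with answer $p$ guarantees
\begin{equation}\label{eq:oracle}
P\cap\cR\subseteq\cB\big(z,(1+\epsilon)\psi^{-1}\norm{p-z}\big).
\end{equation}
The queries of Algorithm~\ref{alg:meb} depend on earlier answers, so each goes to a separate independent structure.

\begin{algorithm}[ht]
\caption{Query-AMEB$(B)$}\label{alg:meb}
\textbf{Input:} A ball $B$ with center $o$.\\
\textbf{Output:} An $(\epsilon,\gamma)$-AMEB of $P$ in $B$, or NULL.
\begin{enumerate}
\item Let $p_1$ be the answer to $(B,o)$, and $p_2$ the answer to $(B,p_1)$. Return NULL if either is NULL.
\item Let $\Delta=(1+\epsilon)\norm{p_2-p_1}$. If $\Delta=0$, return $\cB(p_1,0)$.
\item Set $\cR=B\cap\cB(p_1,\Delta)$, $C=\{p_1,p_2\}$, $z=(p_1+p_2)/2$ and $V=\norm{p_1-p_2}^2/4$.
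\item Repeat the following.
\begin{enumerate}
\item Add the answer to $(\cR,z)$, if any, to $C$. Let $p$ be the point of $C$ farthest from $z$.
\item If $\norm{p-z}^2\le\psi^2V$, return $\cB(z,(1+\epsilon)\sqrt V)$.
\item With $\lambda=\eta/2$, set $V\leftarrow(1-\lambda)(V+\lambda\norm{p-z}^2)$, and then $z\leftarrow(1-\lambda)z+\lambda p$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:meb}]
At all times, $z$ and $V$ are the mean and the variance of a probability distribution on $C$, since Step 4(c) mixes in the point $p$ with weight $\lambda$. Hence $V\le Rad(C)^2$. Every answer lies in the expanded range, so $C\subseteq B(1+\gamma)$ and $C\subseteq\cB(p_1,(1+\gamma)\Delta)$. Thus $V$ never exceeds $4(1+\gamma)^2(1+\epsilon)^2$ times its initial value. Each execution of Step 4(c) multiplies $V$ by at least
\[
(1-\eta/2)(1+\eta/2+\eta^2)\ge1+\eta^2/2 .
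\]
So there are $O(\eta^{-2})$ rounds. We build that many structures, each with failure probability a small constant times $\delta\eta^2$. This changes the costs by a factor $n^{o(1)}$, and all queries succeed with probability at least $1-\delta$.

Assume that they do. Step 1 returns NULL only if $P\cap B=\emptyset$. By \eqref{eq:oracle}, $P\cap B\subseteq\cB(p_1,\Delta)$. So Step 2 is correct, and afterwards $P\cap\cR=P\cap B$. When Step 4(b) returns a ball, it contains $P\cap B$ by \eqref{eq:oracle}, and it contains $C$ because $\psi\le1+\epsilon$. Let $P'=C\cup(P\cap B)$. Then $P\cap B\subseteq P'\subseteq P\cap B(1+\gamma)$, and the radius returned is $(1+\epsilon)\sqrt V\le(1+\epsilon)Rad(P')$.
\end{proof}

\appendix
\section{Appendix}

\subsection{Proof of Lemma~\ref{lm:filter}}

For $x\ge0$ we have $F(x)=\Theta(e^{-x^2/2}/(1+x))$ and $F(x)\le e^{-x^2/2}$. This gives the estimates for $T$ and $\Gamma$. The third estimate follows from $\beta\to\alpha$ and the identity
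\[
1+\sigma-\big(\beta+\sqrt{(1-\beta^2)\sigma}\big)^2=\big(\sqrt{1-\beta^2}-\beta\sqrt\sigma\big)^2 .
\]

For item 1, Slepian's inequality \cite{Slepian} says that $\Pr[X\ge t,\,X'\ge t']$ is nondecreasing in the correlation of two jointly Gaussian standard variables $X,X'$. So we may take $X'=\beta X+\sqrt{1-\beta^2}\,X''$, with $X''$ standard Gaussian and independent of $X$. If $X\ge t$ and $X''\ge t\sqrt\sigma$, then $X'\ge t'$. Hence $\pi\ge F(t)F(t\sqrt\sigma)\ge(\ln n)/T$.

For item 2, the event implies $\ip{g}{tx+t'u}\ge t^2+t'^2$, and $\norm{tx+t'u}^2\le(1+\eta)(t^2+t'^2)$. Hence
\[
\pi\le\exp\Big(-\frac{t^2+t'^2}{2(1+\eta)}\Big)=M^{-1+o(1)}e^{-t'^2/2},
\]
because $e^{-t^2/2}=1/M$ and $\eta(t^2+t'^2)=o(\ln M)$. \qed

\subsection{Proof of Lemma~\ref{lm:invert}}

If $N<100s^3$, evaluate $f$ on the whole domain at query time. Otherwise let $a=\lfloor N/(4s^3)\rfloor\ge N/(5s^3)$.

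\textbf{Construction.} Store two independent uniformly random tables $g,g':\{1,\dots,Y\}\to\mathbb Z_N$. For $1\le j\le40s^2$, let $\pi_j=g+jg'$. Since $N$ is a prime larger than $40s^2$, the $\pi_j$ are pairwise independent uniformly random functions. For each $j$ form $a$ \emph{chains} $x_1,\dots,x_s$, where $x_1$ is an independent uniform element of $\mathbb Z_N$ and $x_{i+1}=\pi_j(f(x_i))$. Store each start $x_1$ under the key $f(x_s)$ in a sorted table for $j$. There are $40s^2a\le10N/s$ chains, of total length at most $10N$. This gives the bounds on size and construction time.

\textbf{Query.} For each $j$, compute $y_1=y$ and $y_{i+1}=f(\pi_j(y_i))$ for $i<s$. Regenerate, once, each chain of table $j$ whose key is in $\{y_1,\dots,y_s\}$, and list its elements $x$ with $f(x)=y$. If a chain has $f(x_i)=y$, then its key is $y_{s-i+1}$. So every preimage of $y$ that lies on a chain is listed.

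\textbf{Time.} Fix $j$, and expose the values of $\pi_j$ that determine $y_1,\dots,y_s$. Consider one chain. Its next element is uniform given the past, as long as its $f$-values are distinct and avoid $\{y_1,\dots,y_s\}$. Once an $f$-value repeats, the chain produces no new values. A uniform element is mapped into $\{y_1,\dots,y_s\}$ with probability at most $s^2/N$. So the chain is regenerated with probability at most $s^3/N$, and the expected number of regenerated chains in the table is at most $as^3/N\le1/4$. Each table thus costs $O(s\log N)$ expected steps.

\textbf{Success probability.} Fix $x^*\in f^{-1}(y)$ and $j$. Generate the $as$ chain elements in order, exposing $\pi_j$ only when needed. Call a position \emph{fresh} if it is the start of a chain or uses a value of $\pi_j$ not yet exposed. Freshness is determined by the past, and a fresh element is uniform given the past.

A position fails to be fresh only if an earlier fresh element of the same chain had an $f$-value seen before. This has probability at most $s\cdot as\cdot s/N\le1/4$. The probability that an earlier fresh element equals $x^*$ is at most $as/N\le1/4$. So each position holds the first fresh element equal to $x^*$ with probability at least $1/(2N)$. These events are disjoint, and therefore table $j$ covers $x^*$ with probability at least $as/(2N)\ge1/(10s^2)$.

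The expected number of tables covering $x^*$ is thus at least $4$. The covering events are pairwise independent, so by Chebyshev's inequality no table covers $x^*$ with probability at most $1/4$. \qed

\end{document}
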